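# A short proof of the Caballero–Chaumont theorem on self-similar Markov processes started from zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive self-similar Markov process that never hits 0 converges in Skorokhod space, as its starting point tends to 0, if and only if the overshoots of the underlying Lévy process converge in law. We give a short proof of this theorem, including the construction of the limit and its Feller property. The one estimate needed is a uniform bound on mean passage times, which we obtain from the strong Markov property and time reversal at a fixed time. We use no local times, ladder processes, Wiener–Hopf factorization, renewal theory or potential theory, and we treat all Lévy processes at once.

## 1. The theorem

Let $D$ be the space of càdlàg paths $[0,\infty)\to[0,\infty)$ with the Skorokhod topology. Let $\xi$ be a real Lévy process with $\xi_0=0$ and $\limsup_{t\to\infty}\xi_t=\infty$ a.s., and put $A_s=\int_0^s e^{\xi_u}\,du$. For $x>0$, the Lamperti transform $X=L(x,\xi)$ is defined by
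$$X(xA_s)=xe^{\xi_s},\qquad s\ge0 .$$
Let $\mathbb P_x$ be its law. By Lamperti [13], $A_\infty=\infty$ a.s., and the families $(\mathbb P_x)_{x>0}$ so obtained are exactly the positive self-similar Markov processes of index 1 that never hit 0. As in [6], any index $\alpha>0$ reduces to index 1 through the homeomorphism $\omega\mapsto\omega^\alpha$ of $D$, which replaces $\xi$ by $\alpha\xi$.

For $z\in\mathbb R$ let $T_z=\inf\{t\ge0:\xi_t\ge z\}$ and $O_z=\xi_{T_z}-z$. Thus $O_z=-z$ for $z\le0$. The overshoot condition is

> **(O)** As $z\to\infty$, $O_z$ converges in law to a finite random variable $\theta$.

For an unbounded path $\omega\in D$ and $y>0$, let
$$S_y(\omega)=\inf\{t\ge 0:\omega(t)\ge y\},\qquad V_y(\omega)=\omega(S_y),\qquad \Theta_y\omega=\omega(S_y+\cdot).$$
Under (O), let $\mathbb Q_y$ be the law of $L(ye^\theta,\xi)$, with $\theta$ independent of $\xi$.

**Theorem.**

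**(a)** There is $C<\infty$ such that $\mathbb E_xS_y\le Cy$ for all $x,y>0$. In particular $E\int_0^{T_1}e^{\xi_s}ds<\infty$.

**(b)** Assume (O), and let $x_1\ge x_2\ge\dots>0$ tend to 0. There are processes $Y^n$ with laws $\mathbb Q_{x_n}$ such that $Y^n=\Theta_{x_n}Y^m$ a.s. for $m\ge n$. The times $\Sigma_n=\sum_{k\ge n}S_{x_k}(Y^{k+1})$ are a.s. positive and finite, and
$$X^0(0)=0,\qquad X^0(\Sigma_n+t)=Y^n(t)\quad(t\ge0,\ n\ge1)\tag{1}$$
defines a càdlàg process with $X^0(t)>0$ for all $t>0$ and $\limsup_{t\to\infty}X^0(t)=\infty$.

**(c)** Assume (O), and let $\mathbb P_0$ be the law of $X^0$. Then $\mathbb P_x\to\mathbb P_0$ weakly on $D$ as $x\downarrow0$. The law $\mathbb P_0$ is self-similar and does not depend on $(x_n)$. The family $(\mathbb P_x)_{x\ge0}$ is Feller on $C_0[0,\infty)$, hence strong Markov.

**(d)** If $\mathbb P_x$ converges weakly to any probability measure on $D$ as $x\downarrow0$, then (O) holds.

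The main theorem of Caballero and Chaumont [6, Theorem 2] says that $\mathbb P_x$ has a nondegenerate weak limit if and only if (O) holds and
$$E\log^+\int_0^{T_1}e^{\xi_s}ds<\infty.\tag{L}$$
It also identifies the limit as the process constructed in their Theorem 1. That process is (1), as we note in Section 5. So the theorem above contains both of their theorems, and part (a) shows that (L) always holds.

Doney and Maller [9] express (O) in terms of the mean and the Lévy measure of $\xi$. This reformulation is quoted in [6] as condition (H). It plays no role in our proof.

## 2. Earlier proofs, and what is new

Bertoin and Caballero [3], for subordinators, and Bertoin and Yor [5] proved finite-dimensional convergence when $\xi$ is non-arithmetic with finite positive mean. After [6], three other general approaches appeared.

- Chaumont, Kyprianou, Pardo and Rivero [7] showed that (L) is redundant. They construct a local time, an exit system and a ladder process for $X$. They then prove finite-dimensional convergence and, separately, tightness.
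- Bertoin and Savov [4] represent $\mathbb P_0$ through a Lévy process started from $-\infty$. They use ladder renewal measures, the process conditioned to stay positive, Nagasawa's reversal theorem and two couplings. Compound Poisson processes are set aside.
- Dereich, Döring and Kyprianou [8] treat real-valued processes, by a method that also covers the positive case. They reduce convergence to a passage time estimate and the existence of a candidate limit. The estimate comes from the Wiener–Hopf occupation formula and the key renewal theorem. The candidate comes from Kuznetsov measures and Kaspi's time-change theorem, with separate drifting and oscillating cases.

These papers also prove things not addressed here, such as formulas for the entrance law. Döring and Barczy [10] treat the spectrally negative case by stochastic equations. Recent work [1, 15] relies on [4] or [7] for the process started from the boundary. The most economical general proofs I know are those of [4] and [8].

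The convergence theorem is therefore known, and the contribution here is the proof. Three points are, to my knowledge, new.

1. **An elementary proof of (a).** Fluctuation theory factorizes the measure $G$ of Section 4 into two renewal measures (compare [2, Theorem VI.20]), and (a) could be deduced from that. But it is enough to know that $G$ is bounded on unit squares, and we prove this directly in a few lines.
2. **One estimate serves every step.** The bound (a) gives the construction, the convergence and the converse. It replaces the Kuznetsov measures of [8] and the two-sided process of [4]. It also removes from [6] the change-of-sequence argument, the Borel–Cantelli estimates, the tail triviality lemma and the subsequence argument.
3. **A direct converse.** Part (d) follows from the continuous mapping theorem. Unlike the arguments in [6, 8], it needs neither the Markov property of the limit nor any description of the overshoots when (O) fails.

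Several ideas are borrowed. The gluing (1) and the use of stationary overshoots are from [6]. Cutting the path at $S_y$ and testing against Lipschitz functions is from [8, Proposition 7]. The continuity argument in Section 7 is of a standard kind; see [11, Section VI.2]. All of these steps are proved below.

## 3. Preliminaries

Besides Lamperti's representation, we use only the following textbook facts.

- A Lévy process is strong Markov and quasi-left-continuous. For fixed $t$, the reversed path $(\xi_{(t-s)-}-\xi_t)_{s\le t}$, with $\xi_{0-}=0$, has the law of $(-\xi_s)_{s\le t}$ [2, Section I.2 and Lemma II.2].
- A process with monotone or càdlàg paths has at most countably many *fixed discontinuities*, that is, points where it is discontinuous with positive probability. Weak convergence in $D$ implies finite-dimensional convergence away from the fixed discontinuities of the limit [11, Section VI.3].
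- Let $\Lambda$ be the group of increasing homeomorphisms of $[0,\infty)$. Then $\omega_n\to\omega$ in $D$ if and only if there are $\lambda_n\in\Lambda$ with $\lambda_n\to\mathrm{id}$ and $\omega_n\circ\lambda_n\to\omega$ locally uniformly [12, Appendix A2].
- Kolmogorov's extension theorem, the portmanteau and continuous mapping theorems [12], and the strong Markov property of càdlàg Feller processes [14, Chapter III].

Probability spaces are taken complete, so passage times are measurable.

**Passage identities.** For an unbounded path, $V_y=\sup_{[0,S_y]}\omega$, which is nondecreasing in $y$. Also
$$S_{y'}=S_y+S_{y'}\circ\Theta_y,\qquad \Theta_{y'}\Theta_y=\Theta_{y'}\qquad(y\le y').\tag{2}$$
For $X=L(x,\xi)$ and $z=\log(y/x)$, the definition of $L$ gives
$$S_y=xA_{T_z},\qquad V_y=ye^{O_z},\qquad \Theta_yX=L(V_y,\xi'),\tag{3}$$
where $\xi'=\xi_{T_z+\cdot}-\xi_{T_z}$. By the strong Markov property, $\xi'$ is a copy of $\xi$ independent of $V_y$.

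**Scaling.** Put $\Phi_k\omega=k\,\omega(\cdot/k)$. This is continuous in $\omega\in D$ and in $k>0$, and $\Phi_kL(x,\xi)=L(kx,\xi)$. In particular $x\mapsto\mathbb P_x$ is weakly continuous on $(0,\infty)$.

**A metric.** Give $\mathbb R^2$ the maximum norm, and put
$$\Gamma_\omega(t)=e^{-t}\big(1,\tanh\omega(t)\big),\qquad d(\omega,\omega')=\inf_{\lambda\in\Lambda}\sup_{t\ge0}\big|\Gamma_\omega(\lambda(t))-\Gamma_{\omega'}(t)\big|\le1 .$$
This is a metric for the Skorokhod topology. Indeed, the first coordinate controls $\lambda$ locally, the second then controls the path locally, and the factor $e^{-t}$ makes large times negligible. It satisfies
$$d\big(\omega,\omega(s+\cdot)\big)\le s+\sup_{u,v\le s}|\omega(u)-\omega(v)|.\tag{4}$$
To see this, let $\lambda$ map $[0,\delta]$ linearly onto $[0,s+\delta]$, with $\lambda(t)=s+t$ for $t\ge\delta$. The discrepancy at time $t$ is at most $s+|\omega(\lambda(t))-\omega(s+t)|$. The last term vanishes for $t\ge\delta$, and is otherwise at most the oscillation of $\omega$ on $[0,s+\delta]$. Now let $\delta\downarrow0$ and use right-continuity.

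## 4. The passage time bound: proof of (a)

Let $M_t=\sup_{s\le t}\xi_s$ and $R_t=M_t-\xi_t$. For intervals $I,J$ put
$$G(I,J)=\int_0^\infty P(M_t\in I,\ R_t\in J)\,dt ,$$
and let $\widehat G$ be the same quantity for $-\xi$. Write $U=[0,1]$.

*Reversal swaps the coordinates.* The path reversed at time $t$ a.s. has supremum $R_t$ and terminal value $-\xi_t=R_t-M_t$. Hence
$$G(I,J)=\widehat G(J,I).\tag{5}$$

*The first coordinate can be moved to the origin.* Let $I=(a,a+1]$ with $a\in\mathbb R$. If $M_t\in I$, then $T_a\le t$ and $M_{T_a}=\xi_{T_a}\ge a$. So at time $t-T_a$, the process $\xi_{T_a+\cdot}-\xi_{T_a}$ has running supremum $M_t-\xi_{T_a}\in U$ and lies at distance $R_t$ below it. The strong Markov property on $\{T_a<\infty\}$ gives
$$G(I,J)\le G(U,J).\tag{6}$$
This argument applies to every Lévy process, so (6) also holds for $\widehat G$.

*The corner has finite mass.* Choose $t_0$ with $p:=P(M_{t_0}>2)>0$. If $M_t,R_t\in U$, then $\xi_t\ge-1$. By independence of increments,
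$$p\,P(M_t\in U,\ R_t\in U)\le P(M_t\le1<M_{t+t_0}).$$
Since $M$ is nondecreasing, the set $\{t:M_t\le1<M_{t+t_0}\}$ has length at most $t_0$. Integrating in $t$ gives $G(U,U)\le t_0/p$.

Therefore, for any two intervals $I,J$ of the form $(a,a+1]$,
$$G(I,J)\le G(U,J)=\widehat G(J,U)\le\widehat G(U,U)=G(U,U)\le t_0/p.\tag{7}$$

Now let $z=\log(y/x)$. For $t<T_z$ we have $M_t\le z$. So there are integers $j,k\ge0$ with $M_t\in(z-j-1,z-j]$ and $R_t\in(k-1,k]$, and then $xe^{\xi_t}=xe^{M_t-R_t}\le ye^{1-j-k}$. By (3) and (7),
$$\mathbb E_xS_y=E\int_0^{T_z}xe^{\xi_t}\,dt\le\frac{t_0}{p}\,y\sum_{j,k\ge0}e^{1-j-k}\le\frac{7t_0}{p}\,y .$$
The last assertion of (a) is the case $x=1$, $y=e$. ∎

## 5. The construction: proof of (b)

**Lemma.** Under (O), $\Theta_{ye^h}$ maps $\mathbb Q_y$ to $\mathbb Q_{ye^h}$ for all $y>0$ and $h\ge0$.

*Proof.* By (3), the assertion for a given pair $(y,h)$ is equivalent to
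$$O_{h-\theta}\overset{d}{=}\theta,$$
with $\theta$ independent of $\xi$. This does not involve $y$. Call $h$ *good* if it holds. Since $\theta\ge0$, the number 0 is good. By (2), a sum of two good numbers is good. It therefore suffices to show that all but countably many $h>0$ are good, because every $h>0$ is then a sum of two good numbers.

Since $u\mapsto O_u+u$ is nondecreasing, the set $N$ of fixed discontinuities of $(O_u)_{u\in\mathbb R}$ is countable. So is the set of atoms of $\theta$. Hence $P(h-\theta\in N)=0$ for all but countably many $h>0$. Fix such an $h$.

Let $f$ be bounded and continuous. The function $g(u)=Ef(O_u)$ is bounded, and continuous off $N$. The strong Markov property at $T_z$ gives
$$Ef(O_{z+h})=Eg(h-O_z).$$
Let $z\to\infty$. By (O) and the continuous mapping theorem, $Ef(\theta)=Eg(h-\theta)=Ef(O_{h-\theta})$. So $h$ is good. ∎

By the lemma and (2), the laws of $(\Theta_{x_1}\omega,\dots,\Theta_{x_n}\omega)$ under $\mathbb Q_{x_n}$, $n\ge1$, are consistent. Kolmogorov's theorem gives processes $Y^n$ with laws $\mathbb Q_{x_n}$ and $Y^n=\Theta_{x_n}Y^m$ a.s. for $m\ge n$.

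By (2),
$$\sum_{k=n}^{m-1}S_{x_k}(Y^{k+1})=S_{x_n}(Y^m)\qquad(m>n).\tag{8}$$
Since $\mathbb Q_{x_m}$ is a mixture of the laws $\mathbb P_x$, the right side has mean at most $Cx_n$ by (a). Hence $E\Sigma_n\le Cx_n$. So a.s. the $\Sigma_n$ are finite and decrease to 0. They are also a.s. positive, because by (8) and right-continuity
$$P(\Sigma_n=0)\le P\big(Y^m(0)\ge x_n\big)=P(x_me^\theta\ge x_n)\longrightarrow0\qquad(m\to\infty).$$

For $m>n$, (8) reads $\Sigma_n-\Sigma_m=S_{x_n}(Y^m)$, so $Y^n=Y^m(\Sigma_n-\Sigma_m+\cdot)$. Thus (1) is a consistent definition. It gives a positive, unbounded, càdlàg path on $(0,\infty)$. The same identity shows that $X^0<x_n$ on $[\Sigma_m,\Sigma_n)$ for every $m>n$, hence on the nonempty interval $(0,\Sigma_n)$. So $X^0(0+)=0$, which completes the proof of (b). ∎

*Identification with [6].* Write $Y^n=L(x_ne^{\theta_n},\xi^{(n)})$, which determines $(\theta_n,\xi^{(n)})$ because $L$ is invertible. By (3), the relations $Y^n=\Theta_{x_n}Y^m$ are exactly (2.3)–(2.4) of [6]. Hence (1) is the process (2.7) of that paper.

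## 6. Convergence and the Feller property: proof of (c)

**Convergence.** Let $F:D\to\mathbb R$ be 1-Lipschitz for $d$, and hence bounded. The function $\varphi(x)=\mathbb E_xF$ is bounded and continuous on $(0,\infty)$. Since $0\le\omega\le V_y$ on $[0,S_y]$ and $d\le1$, inequality (4) gives
$$|F(\omega)-F(\Theta_y\omega)|\le S_y+(1\wedge V_y).$$
Take expectations under $\mathbb P_x$ and use (3) and (a). With $z=\log(y/x)$,
$$\big|\mathbb E_xF-E\varphi(ye^{O_z})\big|\le Cy+E\big[1\wedge ye^{O_z}\big].$$
Put $y=x_n$ and let $x\downarrow0$. Since $E\varphi(x_ne^\theta)=EF(Y^n)$, condition (O) gives
$$\limsup_{x\downarrow0}\big|\mathbb E_xF-EF(Y^n)\big|\le Cx_n+E\big[1\wedge x_ne^\theta\big].$$
As $n\to\infty$ the right side tends to 0. Also $Y^n=X^0(\Sigma_n+\cdot)\to X^0$ a.s., by (4). Hence $\mathbb E_xF\to EF(X^0)$. Bounded Lipschitz functions determine weak convergence, so $\mathbb P_x\to\mathbb P_0$.

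**Scaling.** Being the limit of $\mathbb P_x$, the law $\mathbb P_0$ does not depend on $(x_n)$. The continuous map $\Phi_k$ sends $\mathbb P_x$ to $\mathbb P_{kx}$, so it preserves $\mathbb P_0$.

The fixed discontinuities of $\mathbb P_0$ therefore form a countable, scale-invariant subset of $(0,\infty)$, which must be empty. So all finite-dimensional distributions of $\mathbb P_x$ converge to those of $\mathbb P_0$.

**Feller property.** For $f\in C_0[0,\infty)$, $t>0$ and $x\ge0$, put $\mathsf P_tf(x)=\mathbb E_xf(X_t)$. We have just shown that $\mathsf P_tf$ is continuous at 0. For $x>0$, writing $\tau$ for the inverse of $A$,
$$\mathsf P_tf(x)=Ef\big(x\exp\xi_{\tau(t/x)}\big).$$
The stopping times $\tau(s)$ are continuous and strictly increasing in $s$. By quasi-left-continuity, $\xi$ is a.s. continuous at $\tau(s)$ for each fixed $s$. Dominated convergence now shows that $\mathsf P_tf$ is continuous on $(0,\infty)$ and vanishes at infinity. Thus $\mathsf P_tf\in C_0[0,\infty)$.

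For $x>0$, $t_1\le\dots\le t_k$ and bounded continuous $g$, the Markov property reads
$$\mathbb E_x\big[g(X_{t_1},\dots,X_{t_k})\,f(X_{t_k+t})\big]=\mathbb E_x\big[g(X_{t_1},\dots,X_{t_k})\,\mathsf P_tf(X_{t_k})\big].$$
By finite-dimensional convergence, this identity extends to $x=0$. So $(\mathbb P_x)_{x\ge0}$ is Markov with semigroup $(\mathsf P_t)$. By right-continuity, $\mathsf P_tf\to f$ pointwise as $t\downarrow0$. Hence the semigroup is Feller, and the process is strong Markov. ∎

## 7. The converse: proof of (d)

Suppose that $\mathbb P_x\to\mathbb P_*$ weakly. The set $B=\{\omega:\sup_{[0,t]}\omega<y\}$ is open in $D$, because by right-continuity a path in $B$ has supremum less than $y$ on a slightly longer interval. By the portmanteau theorem and (a),
$$\mathbb P_*(B)\le\liminf_{x\downarrow0}\mathbb P_x(S_y\ge t)\le Cy/t .$$
Let $t\to\infty$ and then $y\to\infty$. This shows that $\mathbb P_*$, like each $\mathbb P_x$, is carried by the unbounded paths. We work on this subspace.

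Under $\mathbb P_*$ the process $(V_y)_{y>0}$ is finite and nondecreasing. Fix a level $y$ that is not one of its fixed discontinuities. We claim that the functional $V_y$ is continuous at $\mathbb P_*$-almost every $\omega$.

Let $\omega_n\to\omega$. Time changes in $\Lambda$ do not affect $V_y$, so we may assume that the convergence is locally uniform. Fix $0<\delta<y$. For large $n$ we have $|\omega_n-\omega|\le\delta$ on $[0,S_{y+\delta}(\omega)]$, and therefore
$$S_{y-\delta}(\omega)\le S_y(\omega_n)\le S_{y+\delta}(\omega).$$
Since $V_y$ is the supremum of the path on $[0,S_y]$, it follows that
$$V_{y-\delta}(\omega)-\delta\le V_y(\omega_n)\le V_{y+\delta}(\omega)+\delta .$$
Letting $n\to\infty$ and then $\delta\downarrow0$ proves the claim, by the choice of $y$.

By (3) and the continuous mapping theorem, $y\exp O_{\log(y/x)}$ converges in law, as $x\downarrow0$, to $V_y$ under $\mathbb P_*$. This variable takes values in $[y,\infty)$. So (O) holds with $\theta=\log(V_y/y)$. ∎
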